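\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}

\newcommand\gl{{\mathbf{GL}}}
\newcommand\ssl{{\mathbf{SL}}}
\newcommand\oo{{\mathbf{O}}}
\newcommand\so{{\mathbf{SO}}}
\newcommand\Sp{{\mathbf{Sp}}}
\newcommand\MM{\mathcal{M}}
\newcommand\mgl{\MM_{\gl_r}}
\newcommand\msl{\MM_{\ssl_r}}
\newcommand\mo{\MM_{\oo_r}}
\newcommand\mso{\MM_{\so_r}}
\newcommand\OO{\mathcal{O}}
\newcommand\A{\mathcal{A}}
\newcommand\N{\mathcal{N}}
\newcommand\PP{{\mathbb{P}^1}}
\newcommand\M{\mathrm{M}}
\newcommand\git{/\!\!/}
\newcommand\sEnd{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Orthogonal bundles and invariants of matrices]{Orthogonal and symplectic bundles over a curve and invariants of matrices}
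\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Serman's theorem that the moduli spaces of orthogonal and symplectic bundles over a curve embed in the moduli space of vector bundles. Outside a suitable theta divisor, a direct image to the projective line turns bundles into tuples of matrices. The theorem then follows from the classical fact that the invariants of matrices are generated by traces.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic zero, and fix a smooth connected projective curve $C$ of genus $g \geqslant 2$, with canonical bundle $K$. For a classical group $G$ we view a $G$-bundle on $C$ as a vector bundle with some extra structure; it is semi-stable exactly when this vector bundle is (cf.\ \cite[4.2]{ramanan}). We write $\MM_G$ for the moduli space of semi-stable $G$-bundles. For $\gl_r$ and for $\so_2 \simeq \mathbb G_m$, only bundles of degree $0$ are considered.

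The purpose of this note is to give a simple proof of the following result of Serman \cite{serman}.

\begin{theo}
{\rm (i)} Forgetting the quadratic form defines a closed immersion $\mo \to \mgl$.

{\rm (ii)} The morphism $\mso \to \msl$ is a closed immersion for odd $r$. For even $r$ it is a double cover of its image: it is finite, and \'etale of degree $2$ over a dense open subset of the image.

{\rm (iii)} Forgetting the symplectic form defines a closed immersion $\MM_{\Sp_{2r}} \to \MM_{\ssl_{2r}}$.
\end{theo}

The proof in \cite{serman}, like its streamlined version in \cite{survey}, shows first that the maps in (i) and (iii) are injective, and then that they are unramified. It decomposes polystable bundles, applies Luna's slice theorem, and computes the invariants of quiver representations under products of linear, orthogonal and symplectic groups. None of these steps occurs here. We cover $\mgl$ by affine open subsets over which the forgetful map reads
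$$Y \git \oo_n \longrightarrow X \git \gl_n \qquad \text{or} \qquad Y \git \Sp_n \longrightarrow X \git \gl_n,$$
where $X$ is a closed scheme of tuples of $n \times n$ matrices $x_i$, and $Y \subset X$ is defined by equations $x_i^\ast = \pm x_i$. The invariants of $Y$ are generated by traces of words in the $x_i$ and their adjoints $x_i^\ast$. The equations remove the adjoints, so these invariants come from $X$.

Apart from basic facts on moduli spaces, we use two classical results, stated in \ref{faltings} and \ref{procesi}: Faltings' criterion for semi-stability of vector bundles, and the first fundamental theorem for matrices. The idea of describing by matrices the bundles whose direct image on $\PP$ is trivial is found in the work of Van den Bergh \cite{vdb} and Beauville \cite{beauville} (see \cite{KL} for a general treatment). Bilinear forms are carried through such direct images by duality in \cite[\S5]{KS}, for instance, and the removal of adjoints from traces is familiar for character varieties (cf.\ \cite{sikora}). What we add is a preliminary twist by a self-dual vector bundle, which makes this description available near every point of $\mgl$ while keeping track of forms.

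The first section constructs the open covering. The second one describes the forgetful map in terms of matrices, and proves (i) and (iii) together. In the third one we deduce (ii) from (i).

\section{An open covering of $\mgl$}

\subsection{} \label{moduli}
We first recall what is needed about $\MM_G$ (see \cite{ramanathan}, \cite[\S7]{BLS}, or the summary in \cite[\S1]{survey}). It is the good quotient, by a general linear group, of the scheme $R_G$ classifying semi-stable $G$-bundles $E$ together with a basis of $H^0(C,E \otimes L)$, for a fixed sufficiently ample line bundle $L$. So a subset $U$ of $\MM_G$ is open as soon as its preimage in $R_G$ is. It then corepresents the functor of families of bundles with classes in $U$: every natural transformation from this functor to a scheme factors uniquely through $U$. All parameter schemes are taken of finite type over $k$.

\subsection{} \label{adapted}
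Fix a finite morphism $p \colon C \to \PP$, and put $\OO_C(1)=p^\ast\OO_\PP(1)$ and $\omega=K(2)$. Let $F$ be a non-zero vector bundle on $C$ with a non-degenerate symmetric form
$$h \colon F \otimes F \longrightarrow \omega .$$
We call a vector bundle $E$ on $C$ \emph{adapted} (to $F$) if $p_\ast(F \otimes E)$ is a trivial bundle. A bundle $V=\bigoplus \OO_\PP(d_i)$ is trivial if and only if $V(-1)$ has no cohomology, so the condition means that
\begin{equation} \label{vanishing}
H^0(C,F(-1) \otimes E)=H^1(C,F(-1) \otimes E)=0 .
\end{equation}
In particular it is open in families.

The bundle $F(-1)$ has a non-degenerate $K$-valued form, hence has slope $g-1$, and $\chi(F(-1) \otimes E)=\rk F \cdot \deg E$ by Riemann--Roch. An adapted bundle $E$ has therefore degree $0$. Any subbundle $E' \subset E$ satisfies $H^0(C,F(-1) \otimes E')=0$, whence $\deg E' \leqslant 0$, and $E$ is semi-stable. If $\deg E'=0$ then $E'$ satisfies (\ref{vanishing}), and so does $E/E'$. Conversely, an extension of adapted bundles is adapted. Thus a semi-stable bundle of degree $0$ is adapted if and only if its Jordan--H\"older factors are. By \ref{moduli} there is an open subset $U_F \subset \mgl$ such that the adapted bundles of rank $r$ are exactly the semi-stable bundles whose class lies in $U_F$.

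\subsection{} \label{faltings}
Faltings' criterion (\cite[Theorem I.2]{faltings}, see also \cite{seshadri}) reads as follows: \emph{for every semi-stable vector bundle $B$ on $C$ there is a non-zero vector bundle $F_0$ with $H^0(C,F_0 \otimes B)=H^1(C,F_0 \otimes B)=0$.}

Let $E$ be semi-stable of degree $0$, and apply the criterion to $B=E \oplus E^\vee$. Then $F_0 \otimes E$ has no cohomology, and by Serre duality neither has $F_0^\vee \otimes K \otimes E$. Hence $E$ is adapted to
$$F=\bigl(F_0 \oplus (F_0^\vee \otimes K)\bigr)(1),$$
endowed with its hyperbolic $\omega$-valued form. We have obtained:

\begin{prop} \label{cover}
As $(F,h)$ varies, the open subsets $U_F$ cover $\mgl$.
\end{prop}

\section{Matrix description of the forgetful map}

In this section $(F,h)$ is fixed, and $G$ is either $\oo_r$ or, with $r$ even, $\Sp_r$. By a \emph{form} we mean a non-degenerate bilinear form with values in the structure sheaf, symmetric in the first case and alternating in the second. We study the forgetful map $\varphi \colon \MM_G \to \mgl$ over $U_F$.

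Put $n=r \cdot \rk F \cdot \deg p$, and choose a form on $k^n$. We denote by $H$ its isometry group ($\oo_n$ or $\Sp_n$), by $\M_n$ the space of $n \times n$ matrices, and by $x^\ast$ the adjoint of $x \in \M_n$. When working over a parameter scheme $S$ we keep the same letters for $p$, $F$, etc.\ and for their base changes.

\subsection{Bundles} \label{bundles}
Consider the sheaf of algebras $\A=p_\ast \sEnd(F)$ on $\PP$, and the functor
$$\Phi(E)=p_\ast(F \otimes E)$$
from coherent sheaves on $C \times S$ to coherent $\A$-modules on $\PP \times S$. It commutes with base change in $S$, and it is an equivalence of categories. Indeed $E \mapsto F \otimes E$ is the Morita equivalence between $\OO$-modules and $\sEnd(F)$-modules, and, $p$ being finite, $p_\ast$ identifies coherent $\sEnd(F)$-modules with coherent $\A$-modules.

If $E$ is locally free of rank $r$, then $\Phi(E)$ is locally free of rank $n$ over $\OO_{\PP \times S}$, since $p$ is flat. Conversely, if $\Phi(E)$ is locally free of rank $n$, then $F \otimes E$ is flat over $S$ and torsion-free on each fibre $C \times \{s\}$. The same then holds for $E$, which is thus locally free, necessarily of rank $r$.

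\subsection{Forms} \label{forms}
Adjunction with respect to $h$ is an anti-involution $a \mapsto a^\ast$ of $\A$. It makes the $\OO$-dual $V^\vee$ of an $\A$-module $V$ into an $\A$-module, by $(a\xi)(v)=\xi(a^\ast v)$.

The line bundle $\omega=K \otimes p^\ast K_\PP^{-1}$ is the relative dualizing sheaf of $p$. This means that $p_\ast\omega=(p_\ast\OO_C)^\vee$, so that evaluation at $1$ is a map $t \colon p_\ast\omega \to \OO_\PP$ which induces an isomorphism $p_\ast(B^\vee \otimes \omega) \simeq (p_\ast B)^\vee$ for every vector bundle $B$ on $C \times S$ (cf.\ \cite[III, Ex.\ 6.10 and 7.2]{hartshorne}). Let $E$ be a vector bundle on $C \times S$, and $V=\Phi(E)$. Taking $B=F \otimes E$ and identifying $F^\vee \otimes \omega$ with $F$ through $h$, we get an isomorphism $\Phi(E^\vee) \simeq V^\vee$. It is natural in $E$, and $\A$-linear by the definition of $a^\ast$. As $\Phi$ is fully faithful, it gives a bijection
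$$\Hom(E,E^\vee) \simeq \Hom_{\A}(V,V^\vee)$$
under which isomorphisms correspond to isomorphisms. Explicitly, a pairing $q$ on $E$ goes to the pairing $b$ on $V$ given by
$$b(f \otimes e,f' \otimes e')=t\bigl(h(f,f')\,q(e,e')\bigr).$$
Since $h$ is symmetric, this bijection commutes with the exchange of the two arguments. Forms on $E$ therefore correspond, naturally in $E$, to forms $b$ on $V$ such that
\begin{equation} \label{compatible}
b(av,v')=b(v,a^\ast v')
\end{equation}
for all local sections $a$ of $\A$ and $v,v'$ of $V$.

\subsection{Matrices} \label{matrices}
The finite-dimensional vector space $\Hom_{\OO_\PP}(\A,\OO_\PP)$ has a basis $\lambda_1,\ldots,\lambda_m$ of eigenvectors for the involution induced by $\ast$; thus $\lambda_i(a^\ast)=\varepsilon_i\lambda_i(a)$ with $\varepsilon_i=\pm 1$. Every $\OO$-linear map $\rho \colon \A \to \M_n(\OO)$ on $\PP \times S$ can be written uniquely as
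$$\rho(a)=\sum_{i=1}^m \lambda_i(a)\,x_i, \qquad x_i \in \M_n\bigl(\Gamma(S,\OO_S)\bigr).$$
It is an $\A$-module structure on $\OO^n_{\PP \times S}$ when $\rho(1)=1$ and $\rho(aa')=\rho(a)\rho(a')$. These are polynomial equations in the entries of the $x_i$ (for the second one, expand both sides in a basis of $\Hom_{\OO_\PP}(\A \otimes \A,\OO_\PP)$). They define a closed subscheme $X \subset \M_n^m$, stable under conjugation by $\gl_n$. The chosen form on $k^n$ satisfies (\ref{compatible}) if and only if $\rho(a)^\ast=\rho(a^\ast)$ for all $a$. This condition defines the $H$-stable closed subscheme $Y \subset X$ with equations
\begin{equation} \label{sign}
x_i^\ast=\varepsilon_i x_i \qquad (1 \leqslant i \leqslant m).
\end{equation}

Let now $E$ be a family of adapted bundles of rank $r$ parametrized by $S$. The bundle $\Phi(E)$ is trivial on each fibre $\PP \times \{s\}$. By cohomology and base change it is the pull-back of its direct image $W$ on $S$, a vector bundle of rank $n$. Any trivialization of $\Phi(E)$, and any form on it, comes from a unique one on $W$. So \ref{bundles} shows that $X$ represents the functor of families of adapted bundles with a trivialization $W \simeq \OO_S^n$. Likewise \ref{forms} shows that $Y$ represents the functor of families of adapted bundles with a form and an isometric trivialization $W \simeq \OO_S^n$. The inclusion $Y \subset X$ forgets the form.

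Such trivializations exist \'etale locally on $S$, and are permuted simply transitively by $\gl_n$ and by $H$ respectively. By descent, a natural transformation from the functor of families of adapted bundles (resp.\ of adapted bundles with a form) to a scheme $Z$ is the same thing as an invariant morphism $X \to Z$ (resp.\ $Y \to Z$). These two functors are thus corepresented by the categorical quotients $X \git \gl_n=\Spec k[X]^{\gl_n}$ and $Y \git H=\Spec k[Y]^H$. By \ref{moduli} and \ref{adapted} they are also corepresented by $U_F$ and $\varphi^{-1}(U_F)$, whence:

\begin{prop} \label{chart}
The forgetful map $\varphi^{-1}(U_F) \to U_F$ is isomorphic to the morphism of affine schemes defined by the restriction map $k[X]^{\gl_n} \to k[Y]^H$.
\end{prop}

\subsection{Invariants} \label{procesi}
The first fundamental theorem for matrices (\cite[Theorems 7.1 and 10.1]{procesi}, and \cite{sibirskii} in the orthogonal case) states that \emph{for $H=\oo_n$ or $\Sp_n$ acting by simultaneous conjugation, the algebra $k[\M_n^m]^H$ is generated by the traces of the words in $x_1,\ldots,x_m,x_1^\ast,\ldots,x_m^\ast$.}

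As $H$ is linearly reductive, $k[\M_n^m]^H \to k[Y]^H$ is onto, so these traces generate $k[Y]^H$. By (\ref{sign}) each of them is equal on $Y$, up to sign, to a function $\tr(x_{i_1} \cdots x_{i_l})$, and this function is $\gl_n$-invariant on $X$. Hence $k[X]^{\gl_n} \to k[Y]^H$ is surjective. Being a closed immersion is a local property on the target, so Propositions \ref{cover} and \ref{chart} give:

\begin{theorem} \label{main}
For $G=\oo_r$ or $\Sp_r$, the forgetful map $\MM_G \to \mgl$ is a closed immersion.
\end{theorem}

The orthogonal case is (i). In the symplectic case the map factors through the separated morphism $\msl \to \mgl$, so $\MM_{\Sp_r} \to \msl$ is a closed immersion too, which is (iii).

\section{Orientations and the map $\mso \to \msl$}

\subsection{} \label{quotient}
An $\so_r$-bundle is an orthogonal bundle $(E,q)$ with an orientation, that is a section $\delta$ of $\det E$ of norm $1$. Let $\iota$ be the involution $\delta \mapsto -\delta$ of $\mso$. The determinant maps $\mo$ to the finite reduced scheme of $2$-torsion points of the Jacobian; let $\N \subset \mo$ be the open and closed subscheme where it is trivial.

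The natural map $\mso/\iota \to \N$ is an isomorphism. Indeed, for a family parametrized by $S$ with classes in $\N$, the line bundle $\det E$ and its form come from $S$, so the orientations make up an \'etale double cover $S' \to S$. The classifying map $S' \to \mso$ takes the involution of $S'$ to $\iota$, and descends to a map $S \to \mso/\iota$. By \ref{moduli} this defines a morphism $\N \to \mso/\iota$, which is the required inverse.

A scalar $\zeta$ with $\zeta^r=-1$ gives, in any family, an isomorphism of $\ssl_r$-bundles $(E,\delta) \simeq (E,-\delta)$. The forgetful map therefore factors as
$$\mso \longrightarrow \mso/\iota=\N \longrightarrow \msl .$$
The second arrow is a closed immersion, because its composite with $\msl \to \mgl$ is one by Theorem \ref{main}. When $r$ is odd, $-\mathrm{id}_E$ is an isometry which reverses the orientation. Then $\iota$ is the identity, and $\mso \to \msl$ is a closed immersion.

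\subsection{}
Suppose that $r$ is even. The quotient map $\mso \to \N$ is finite, and \'etale of degree $2$ away from the fixed locus of $\iota$. It remains to see that this locus is nowhere dense. Recall that $\MM_{\so_s}$ has pure dimension $(g-1)\binom s2$ for $s \neq 2$, and $g$ for $s=2$ (\cite[Theorem 5.9]{ramanathan}). For odd $s$ we have $\oo_s=\so_s \times \{\pm 1\}$, so $\MM_{\oo_s}$ also has dimension $(g-1)\binom s2$.

The involution $\iota$ lifts to $R_{\so_r}$, where it commutes with the group action. It thus preserves the unique closed orbit lying over a fixed point. The corresponding bundle $E$ then has an isometry $u$ of determinant $-1$. The characteristic polynomial of $u$ has constant coefficients, so $E$ is the direct sum of the generalized eigenbundles $E_\mu$ of $u$. The form pairs $E_\mu$ perfectly with $E_{1/\mu}$, and $E_\mu$ is orthogonal to the other summands. Hence $\det u=(-1)^s$ with $s=\rk E_{-1}$, and $E=E_{-1} \oplus E_{-1}^\perp$ is the sum of two semi-stable orthogonal bundles of odd ranks $s$ and $r-s$.

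The image in $\N$ of the fixed locus is therefore covered by the images of the products $\MM_{\oo_s} \times \MM_{\oo_{r-s}}$, with $s$ odd and $0<s<r$. Since $g \geqslant 2$, their dimension is
$$(g-1)\left(\binom s2+\binom{r-s}2\right)=(g-1)\left(\binom r2-s(r-s)\right)<(g-1)\binom r2 .$$
So the fixed locus contains no irreducible component of $\mso$, and the proof of (ii) is complete.

\end{document}
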